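\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\hat{1}}
\begin{document}

\title{The sharp cost of quantum process reconstruction without quantum memory and the optimality of mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, including the leading constant, how many uses of an unknown channel are needed to reconstruct it to diamond-norm error $\varepsilon$ without quantum memory. For input and output dimensions $d_1$ and $d_2$, with $d_2\to\infty$, $\varepsilon\to0$ and $2\le d_1\le e^{d_2}$, the threshold is $(8/3\pi)^2d_1^3d_2^3/\varepsilon^2$ when ancillas are allowed. Without ancillas it is larger by the factor $1+(d_1-1)/d_1^2$, and it is attained by linear inversion with mutually unbiased bases (MUBs) as inputs and as measurements. Below these thresholds every adaptive protocol has an exponentially small worst-case probability of success. For equal input and output dimensions, the MUB scheme is thus asymptotically optimal among all protocols without quantum memory.
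\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The cost of characterizing a quantum device is largely set by the number of times that it must be run. In standard quantum process tomography (QPT), known states are sent through the device and the outputs are measured \cite{Chuang,Poyatos}. In ancilla-assisted QPT, the input is entangled with a second system and both are measured together \cite{AAPT}. In either case the experimenter may adapt each run to the earlier outcomes. We call such protocols \emph{incoherent}, since only classical information passes from one run to the next.

Fern\'andez-P\'erez, Klimov and Saavedra \cite{FKS} proposed a symmetric scheme of this kind. A complete set of mutually unbiased bases (MUBs) \cite{WF} supplies both the inputs and the measurements, and the process is recovered by linear inversion. They tested it numerically on two qubits. They left open how it compares with other procedures as the statistical errors and the dimension vary.

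Since then, the order of magnitude of the optimal cost has been found. Consider a channel with input dimension $d_1$ and output dimension $d_2$, and let $D=d_1d_2$. Surawy-Stepney \emph{et al.} \cite{SKKG} gave closed-form least-squares estimators with error bounds, also for MUBs. Oufkir \cite{Oufkir} showed that diamond-norm error $\varepsilon$ costs $D^3/\varepsilon^2$ uses, up to logarithms, for nonadaptive protocols. Bravo-Prieto, Gong and Mele \cite{BGM} removed the logarithms and allowed adaptivity, obtaining $\Theta(D^3/\varepsilon^2)$. Chen and Oufkir \cite{CO} extended this to low Kraus rank, up to a logarithm. With quantum memory the cost drops to $\Theta(D^2/\varepsilon^2)$ \cite{coherent}. The incoherent upper and lower bounds differ by constant factors. They therefore do not decide which incoherent scheme is best, or how much is gained from ancillas and adaptivity.

In this article, we close this gap for large output dimension and small error. We find the exact leading constant with and without ancillas, prove a strong converse in both cases, and show that the MUB scheme attains the ancilla-free constant.

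The constant comes from the semicircle law. This law was used in Refs.~\cite{ZE,AKG} to evaluate the trace-norm error of particular linear estimators of states, and the diamond norm of large random Choi matrices was studied in Ref.~\cite{NPPZ}. What must be added is an upper bound valid for every channel and a lower bound valid for every protocol and estimator. Our lower bound starts, as in Refs.~\cite{CHLLS,BGM}, from a Gaussian prior around the completely depolarizing channel, and it uses a trace bound of the Gill--Massar type \cite{GM}. We replace the volume estimates of Refs.~\cite{CHLLS,BGM} by a comparison of the posterior with a Gaussian measure, which loses nothing at leading order.

The article is arranged as follows. Section \ref{setting} states the result and collects the tools. In Sec.~\ref{mub} we bound the error of the MUB scheme, and in Sec.~\ref{lower} we bound the performance of arbitrary protocols. Section \ref{ancilla} gives an optimal ancilla-assisted protocol. Section \ref{example} discusses systems of qubits, and Sec.~\ref{summary} is a summary.

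\section{Thresholds for incoherent QPT}
\label{setting}

A channel $\mathcal E$ is described by its Choi state
\begin{equation}
\rho=\frac1{d_1}\sum_{i,j}|i\rangle\langle j|\otimes\mathcal E(|i\rangle\langle j|),\qquad \Tr_2\rho=\frac{\one}{d_1}.
\end{equation}
In each of its $N$ rounds, an incoherent protocol prepares a state of the input and a fresh ancilla, applies $\mathcal E$ once, and performs an arbitrary measurement. Both choices may depend on earlier outcomes and on a random seed. The protocol is \emph{ancilla-free} if the input is never entangled with an ancilla. Its output is a linear map $\hat{\mathcal E}$ that preserves Hermiticity and trace, with Choi matrix $\hat\rho$. As in linear inversion, complete positivity is not demanded unless we say so. The protocol \emph{succeeds} if $\|\hat{\mathcal E}-\mathcal E\|_\diamond\le\varepsilon$. We put
\begin{equation}
c_*=\frac8{3\pi},\qquad \kappa=1+\frac{d_1-1}{d_1^2},\qquad N_*=c_*^2\frac{D^3}{\varepsilon^2},\qquad \zeta=\sqrt{\frac{D^3}{N}} .
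\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $0<\delta<1$. Let $d_2\to\infty$ and $\varepsilon\to0$, at any relative rate, with $2\le d_1\le e^{d_2}$.}

\emph{(i) Eventually, every incoherent protocol with at most $(1-\delta)N_*$ uses succeeds with probability at most $5e^{-D/2}$ on some channel. The same holds for every ancilla-free protocol with at most $(1-\delta)\kappa N_*$ uses.}

\emph{(ii) A nonadaptive ancilla-free protocol with at most $(1+\delta)\kappa N_*$ uses succeeds with probability tending to one, uniformly over all channels. If $d_1$ and $d_2$ are prime powers, the MUB scheme is such a protocol.}

\emph{(iii) An ancilla-assisted incoherent protocol with at most $(1+\delta)N_*$ uses succeeds with probability tending to one, uniformly over all channels. Its output is always completely positive.}

\emph{All three statements also hold for the error $\|\hat\rho-\rho\|_1$.}

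\medskip
Each part will follow from a bound that holds in finite dimension. Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. We write $\tr_2=\Tr_2/d_2$, and $C$ is an absolute constant that may change from line to line. For Hermitian $Y$ on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$ define the norm
\begin{equation}
\|Y\|_\star=\frac1{d_2}\max_\omega\big\|(\sqrt\omega\otimes\one)Y(\sqrt\omega\otimes\one)\big\|_1,
\end{equation}
where $\omega$ runs over states. Then $\|\hat{\mathcal E}-\mathcal E\|_\diamond=D\|\hat\rho-\rho\|_\star$ \cite{Watrous}, and
\begin{equation}
D^{-1}\|Y\|_1\le\|Y\|_\star\le\big\|\tr_2|Y|\big\|\le\min\{\|Y\|,\;d_2^{-1/2}\|Y\|_2\}.
\label{norms}
\end{equation}
The first inequality is the choice $\omega=\one/d_1$. The second follows by splitting $Y$ into its positive and negative parts \cite{NPPZ}. The last is H\"older's inequality.

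For a centered Gaussian Hermitian matrix $Y$, let $v(Y)^2=\max_{\|H\|_2=1}\Ex|\Tr HY|^2$ be the norm of its covariance. We write $G$ for the $D\times D$ Gaussian Hermitian matrix with identity covariance, for which $\Ex\|G\|\le C\sqrt D$. We use four known facts.

(G1) If $Y,Y'$ are centered Gaussians and the covariance of $Y$ is at most that of $Y'$, then $\Ex\varphi(Y)\le\Ex\varphi(Y')$ for convex $\varphi$. This is Jensen's inequality.

(G2) If $f$ is $\ell$-Lipschitz in $\|\cdot\|_2$, then $\Pr[f(Y)-\Ex f(Y)\ge t]\le\exp[-t^2/2\ell^2v(Y)^2]$. This is Gaussian concentration.

(G3) A sum of $n$ independent, identically distributed centered vectors in $\mathbb R^k$, each of length at most $\beta$, can be coupled to a centered Gaussian of the same covariance with mean square distance at most $\beta^2k(32+2\log_2n)$ \cite[Theorem 1]{EMZ}.

(G4) Let $Y=\sum_ig_iA_i$, with independent standard normal $g_i$ and Hermitian $A_i$. Let $Y_{\rm free}=\sum_iA_i\otimes\mathsf s_i$, where the $\mathsf s_i$ form a free semicircular family with trace $\tau$. Then for $t>0$ \cite[Theorem 2.8]{BBvH},
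\begin{equation}
\big\|\Ex(it-Y)^{-1}-(\mathrm{id}\otimes\tau)(it-Y_{\rm free})^{-1}\big\|\le v(Y)^2\,\|\Ex Y^2\|\,t^{-5}.
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Let $Y$ be a centered Gaussian Hermitian matrix and $v=v(Y)$. Then}
\begin{equation}
\Ex\|Y\|_\star\le\|\tr_2\Ex Y^2\|^{1/2}+Cv\sqrt{d_1/d_2}.
\label{rough}
\end{equation}
\emph{If $\Ex Y^2=\sigma^2\one$, then also}
\begin{equation}
\big\|\Ex|Y|-c_*\sigma\one\big\|\le\sqrt{v\sigma},\qquad
\Ex\big(\|Y\|_\star-c_*\sigma\big)_+\le\sqrt{v\sigma}+Cv\sqrt{d_1/d_2}.
\label{sharp}
\end{equation}

\emph{Proof.} Hermitian matrices satisfy $\||Y|-|Y'|\|_2\le\|Y-Y'\|_2$. For a unit vector $\psi$, the function $\langle\psi|\tr_2|Y|\,|\psi\rangle$ is therefore $d_2^{-1/2}$-Lipschitz. By (G2) and a $1/4$-net of at most $9^{2d_1}$ unit vectors,
\begin{equation}
\Ex\big\|\tr_2(|Y|-\Ex|Y|)\big\|\le Cv\sqrt{d_1/d_2}.
\label{net}
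\end{equation}
The Cauchy--Schwarz inequality gives $\|\tr_2\Ex|Y|\|\le\|\tr_2\Ex Y^2\|^{1/2}$. With Eq.~(\ref{norms}) this proves Eq.~(\ref{rough}).

Now let $\sum_iA_i^2=\sigma^2\one$. The moments $(\mathrm{id}\otimes\tau)Y_{\rm free}^k$ are sums over noncrossing pairings. Each such pairing contains an adjacent pair, whose removal gives a factor $\sigma^2$. Hence these moments are $\one$ times those of the semicircle law of variance $\sigma^2$. That law has mean absolute value $c_*\sigma$. We use
\[
|x|=\frac2\pi\int_0^\infty\Big(1-\frac{t^2}{t^2+x^2}\Big)dt,\qquad \frac{t^2}{t^2+x^2}=\mathrm{Re}\,\frac{it}{it-x}\in[0,1].
\]
By (G4), $\|\Ex|Y|-c_*\sigma\one\|\le\frac2\pi\int_0^\infty\min\{1,v^2\sigma^2t^{-4}\}\,dt\le\sqrt{v\sigma}$. The second bound in Eq.~(\ref{sharp}) follows from this and Eqs.~(\ref{norms}) and (\ref{net}). $\square$

\section{QPT based on MUB-tomography}
\label{mub}

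Let $d_1$ and $d_2$ be prime powers. Let $P_a$ and $Q_b$ be the projectors of complete sets of MUBs in these dimensions. Such a set is a projective 2-design, that is,
\begin{equation}
\sum_a\Tr(P_aX)P_a=X+\Tr(X)\one,
\label{design}
\end{equation}
and likewise for the $Q_b$. Each transposed projector $P_a^T$ is sent through the channel, and the output is measured $n$ times in each of the $d_2+1$ bases. There are $M=d_1(d_1+1)(d_2+1)$ settings and $N=nM$ uses. The outcome $b$ has probability $p_{ab}=d_1\Tr[\rho(P_a\otimes Q_b)]$, and we denote its count by $n_{ab}$.

Put $\tilde P_a=(d_1+1)P_a-\one$, $\tilde Q_b=(d_2+1)Q_b-\one$ and $X_{ab}=\tilde P_a\otimes\tilde Q_b$. Equation (\ref{design}) gives $\sum_a\Tr(P_aX)\tilde P_a=(d_1+1)X$ and $\sum_a\tilde P_a=(d_1+1)\one$. The linear system of Ref.~\cite{FKS} is thus inverted in closed form, as in Ref.~\cite{SKKG}:
\begin{equation}
\rho=\frac1M\sum_{a,b}p_{ab}X_{ab},\qquad \hat\rho=\frac1N\sum_{a,b}n_{ab}X_{ab}.
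\label{estimator}
\end{equation}
The estimate satisfies $\Tr_2\hat\rho=\one/d_1$ exactly. The same identities show that $X\mapsto\sum_a\Tr(\tilde P_aX)\tilde P_a$ has eigenvalues $(d_1+1)^2$ and $d_1+1$. Hence, for real $x_{ab}$ and Hermitian $H$,
\begin{equation}
\Big\|\sum_{a,b}x_{ab}X_{ab}\Big\|_2^2\le\Lambda\sum_{a,b}x_{ab}^2,\qquad
\sum_{a,b}(\Tr HX_{ab})^2\le\Lambda\|H\|_2^2,\qquad \Lambda=(d_1+1)^2(d_2+1)^2.
\label{frame}
\end{equation}

\medskip\noindent\textbf{Proposition 1.} \emph{For every channel, the estimate (\ref{estimator}) satisfies}
\begin{equation}
\Ex\Big(\frac{\|\hat{\mathcal E}-\mathcal E\|_\diamond}{\zeta}-c_*\sqrt\kappa\Big)_+\le C\Big(d_2^{-1/6}+\zeta\sqrt{\frac{\log N}{d_2}}\Big).
\label{upper}
\end{equation}

\emph{Proof.} Let $\varphi(Y)=(\|Y\|_\star-c_*\sqrt\kappa)_+$. This function is convex, and $\varphi(Y+Y')\le\varphi(Y)+\|Y'\|_\star$. The left side of Eq.~(\ref{upper}) equals $\Ex\varphi(S)$, where
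\[
S=\sqrt{N/D}\,(\hat\rho-\rho)=\frac1{\sqrt{ND}}\sum_{a,b}(n_{ab}-np_{ab})X_{ab}.
\]

\emph{Passage to Gaussian noise.} Apply (G3) to the counts of each setting, with $k=d_2$ and $\beta^2=2$. The total mean square error in the counts is at most $CMd_2\log N\le CD^2\log N$. By Eqs.~(\ref{frame}) and (\ref{norms}), this changes $S$ by at most $C\zeta\sqrt{\log N/d_2}$ in expected $\|\cdot\|_\star$. The covariance of the counts of one setting is $n[\mathrm{diag}(p)-pp^T]\le n\,\mathrm{diag}(p)$. By (G1), it remains to show that $\Ex\varphi(S_G)\le Cd_2^{-1/6}$ for
\begin{equation}
S_G=\frac1{\sqrt{DM}}\sum_{a,b}\sqrt{p_{ab}}\,g_{ab}X_{ab},
\label{SG}
\end{equation}
where the $g_{ab}$ are independent standard normal variables.

We have $\tilde P_a^2=(d_1-1)\tilde P_a+d_1\one$, and similarly for $\tilde Q_b$. Using Eq.~(\ref{estimator}) and its partial traces, with $\rho_{\rm out}=\Tr_1\rho$, we obtain
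\begin{equation}
\Ex S_G^2=\kappa\one+\frac{(d_1-1)(d_2-1)}{D}\rho+\frac{d_2-1}{d_2}\one\otimes\rho_{\rm out}\le\kappa\one+R,
\label{variance}
\end{equation}
where $R=\rho+\one\otimes\rho_{\rm out}$ satisfies $0\le R\le2\one$ and $\Tr_2R\le2\one$. Two things prevent a direct use of Eq.~(\ref{sharp}). Some probabilities may be large, and $R$ need not be small in norm.

\emph{Large probabilities.} Let $L=d_2^{1/3}$. Split $S_G=S_h+S_l$, where $S_h$ contains the terms with $p_{ab}>L/d_2$. Equation (\ref{frame}) gives
\begin{equation}
v(S_h)^2\le C/d_1,\qquad v(S_l)^2\le CL/D.
\label{vbounds}
\end{equation}
For each $a$, Eq.~(\ref{design}) applied to the output state gives $\sum_bp_{ab}^2\le2$. The large probabilities therefore sum to at most $2d_2/L$. Also $\Tr\tilde Q_b^2\le d_2(d_2+1)$, and the average of $\tilde P_a^2$ over $a$ is $\kappa d_1\one$. Hence $\tr_2\Ex S_h^2\le(2\kappa/L)\one$, and Eq.~(\ref{rough}) yields
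\begin{equation}
\Ex\|S_h\|_\star\le CL^{-1/2}+Cd_2^{-1/2}.
\label{heavy}
\end{equation}

\emph{Removal of $R$.} Let $B=(\one+R/\kappa)^{-1/2}$, so that $0\le B\le\one$ and $(\one-B)^2\le R$. Write $S_l=S_1+S_r$, with
\[
S_1=BS_lB,\qquad S_r=(\one-B)S_l+BS_l(\one-B).
\]
Then $v(S_1)\le v(S_l)$ and $v(S_r)\le2v(S_l)$. By Eq.~(\ref{variance}), $\Ex S_1^2\le B(\Ex S_l^2)B\le\kappa\one$.

For unit vectors $\phi,\psi$ we have $\Ex|\langle\phi|S_l|\psi\rangle|^2\le v(S_l)^2$. It follows that $\Ex S_lHS_l\le v(S_l)^2\Tr(H)\one$ for $H\ge0$. Therefore
\[
\Ex S_r^2\le2(\one-B)(\Ex S_l^2)(\one-B)+2B\,\Ex[S_l(\one-B)^2S_l]\,B\le CR+2v(S_l)^2\Tr(R)\one .
\]
Since $\Tr R\le2d_1$, we get $\|\tr_2\Ex S_r^2\|\le CL/d_2$. Equation (\ref{rough}) then yields
\begin{equation}
\Ex\|S_r\|_\star\le C\sqrt{L/d_2}.
\label{remainder}
\end{equation}

\emph{The main term.} Put $H=(\kappa+1/L)\one-\Ex S_1^2$, so that $\one/L\le H\le3\one$. With $G$ independent of $S_1$, let $S_2=H^{1/2}GH^{1/2}/\sqrt{\Tr H}$. Then $\Ex S_2^2=H$ and $v(S_2)^2\le\|H\|^2/\Tr H\le9L/D$. The sum $Y=S_1+S_2$ thus has $\Ex Y^2=(\kappa+1/L)\one$ and $v(Y)^2\le CL/D$. By (G1) and Eq.~(\ref{sharp}),
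\begin{equation}
\Ex\varphi(S_1)\le\Ex\varphi(Y)\le C\big[L^{-1}+(L/D)^{1/4}+\sqrt L/d_2\big].
\label{mainterm}
\end{equation}
Each of the bounds (\ref{heavy})--(\ref{mainterm}) is at most $Cd_2^{-1/6}$. $\square$

\medskip
To deduce part (ii) of the Theorem, take for $N$ the largest multiple of $M$ not exceeding $(1+\delta)\kappa N_*$. Then $\varepsilon/(\zeta\sqrt\kappa)\to c_*\sqrt{1+\delta}$. Since $\log N=3\log D+2\log(1/\zeta)$ and $\log d_1\le d_2$, the right side of Eq.~(\ref{upper}) tends to zero. Markov's inequality gives the claim for prime powers.

Other dimensions need only small changes. We embed the output in the next prime dimension, which is $(1+o(1))d_2$. We then compose the estimate with a channel that maps back to dimension $d_2$ and fixes the embedded states. This does not increase the error.

For the input, we may pass to a subsequence on which $d_1$ diverges or is constant. If it diverges, we embed it in the next prime dimension as well. The channel is extended by testing whether the input lies in the original subspace and returning a fixed state if it does not. For a known input this extension is simulated with at most one use of $\mathcal E$, and restricting the estimate does not increase the error.

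If $d_1$ is constant, we take as inputs any finite projective 2-design; these exist in every dimension \cite{SZ}. Say it has $rd_1(d_1+1)$ elements. Then $M$, $\Lambda$ and the right side of Eq.~(\ref{design}) are multiplied by $r$. Equations (\ref{estimator}) and (\ref{SG})--(\ref{mainterm}) are unchanged. The last term of Eq.~(\ref{upper}) is multiplied by the constant $r$, and it still tends to zero. This proves part (ii).

\section{Performance of arbitrary protocols}
\label{lower}

We first need two facts about Gaussian measures. For a positive definite operator $F$ on a Euclidean space, let $\gamma_F$ be the centered Gaussian measure with covariance $F^{-1}$. Let $K=-K$ be a compact convex set with nonempty interior.

\medskip\noindent\textbf{Lemma 2.} \emph{(a) If $\nu$ is a probability measure with density $e^{-V}$, where $V$ is twice continuously differentiable and $\nabla^2V\le F$, then $\nu(a+K)\le\gamma_F(K)$ for every $a$.}

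\emph{(b) If a compact group of orthogonal maps $O$ preserves $K$, and $\bar F$ is the Haar average of $O^TFO$, then $\gamma_F(K)\le\gamma_{\bar F}(K)$.}

\medskip
Comparisons related to (a) appear in Ref.~\cite{Harge}. The argument for (b) is close to the one for the position of maximal Gaussian measure in Ref.~\cite{Bobkov}.

\emph{Proof.} (a) The function $W(x)=\frac12\langle x,Fx\rangle-V(a+x)$ is convex. Hence $f(x)=e^{W(x)}+e^{W(-x)}$ is even and convex, and by symmetry
\[
\nu(a+K)=\int_Kf\,d\gamma_F\Big/\int f\,d\gamma_F .
\]
The Gaussian correlation inequality \cite{Royen} states that $\gamma_F(K\cap K')\ge\gamma_F(K)\gamma_F(K')$ for closed symmetric convex sets. With $K'=\{f\le t\}$ it gives $\gamma_F(K\cap\{f>t\})\le\gamma_F(K)\gamma_F(f>t)$. Integration over $t>0$ proves (a).

(b) The B-theorem \cite{CFM} states that $t\mapsto\gamma_{\rm Id}(\mathrm{diag}(e^{t_i})K)$ is log-concave in the vector $t$, for every symmetric convex $K$. Given $F_0,F_1>0$, choose an invertible $A$ such that $F_j=A^T\mathrm{diag}(e^{2t_{j,i}})A$ for $j=0,1$. For $0<\lambda<1$ define $F_\lambda$ by the same formula, with $t_\lambda=(1-\lambda)t_0+\lambda t_1$. The B-theorem for $AK$ gives $\gamma_{F_\lambda}(K)\ge\gamma_{F_0}(K)^{1-\lambda}\gamma_{F_1}(K)^\lambda$.

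The arithmetic--geometric mean inequality gives $F_\lambda\le(1-\lambda)F_0+\lambda F_1$. Moreover, $\gamma_F(K)$ increases with $F$, by Anderson's inequality. Thus $\log\gamma_F(K)$ is concave in $F$. It is also invariant under the group, so Jensen's inequality proves (b). $\square$

\medskip\noindent\textbf{Proposition 2.} \emph{Let $\theta=\zeta^{2/3}+d_2^{-1/5}$. For every incoherent protocol with $N$ uses there is a channel for which}
\begin{equation}
\Pr\big[\|\hat\rho-\rho\|_1\le(1-C\theta)c_*\sqrt{\kappa_0}\,\zeta\big]\le5e^{-D/2},
\label{converse}
\end{equation}
\emph{with $\kappa_0=1$. If the protocol is ancilla-free, this holds with $\kappa_0=\kappa$.}

\medskip
\emph{Proof.} We may assume that $\theta$ is below any fixed small constant, since the event is otherwise empty for large $C$.

\emph{The prior.} Let $\mathcal V$ be the Euclidean space of Hermitian $\Delta$ with $\Tr_2\Delta=0$, and let $\mathcal B_r=\{\Delta\in\mathcal V:\|\Delta\|\le r\}$. For $\Delta\in\mathcal B_1$, the matrix $\rho=(\one+\Delta)/D$ is the Choi state of a channel. The estimate corresponds to $\hat\Delta=D\hat\rho-\one\in\mathcal V$.

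Let $\pi$ be the centered Gaussian measure on $\mathcal V$ with covariance $s^2\mathrm{Id}$, where
\[
s^2=\frac{D^2}{\theta N}=\frac{\zeta^2}{\theta D}.
\]
By (G1) and (G2), there is an absolute constant $C_1\ge2$ such that $\eta=C_1s\sqrt D$ satisfies $\pi(\mathcal B_{\eta/2})\ge1-e^{-D}$. Since $\zeta\le\theta^{3/2}$, we have $\eta\le C_1\theta<1/2$. We draw $\Delta$ from $\pi$ conditioned on $\mathcal B_\eta$. It suffices to bound the probability in Eq.~(\ref{converse}) on average over this prior.

\emph{The posterior.} In any round, the probability of an outcome is $\Tr(T\rho)$ for an operator $T\ge0$ determined by the chosen input and measurement. For continuous outcomes, $T$ is the density of an operator-valued measure with respect to its trace. Let $y$ be the whole transcript, including the seed. It fixes the states $\xi_t=T_t/\Tr T_t$ of all rounds, and its likelihood is proportional to $\prod_{t=1}^N(1+\Tr\xi_t\Delta)$. This is how adaptivity is handled in Refs.~\cite{CHLLS,BGM}. In an ancilla-free protocol, every $\xi_t$ is a product state.

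Let $h(x)=-\log(1+x)$ on $[-\eta,\eta]$, and continue $h$ by its second-order Taylor polynomials at the two endpoints. Then $0\le h''\le(1-\eta)^{-2}$ everywhere. Define a probability measure on $\mathcal V$ by
\[
d\nu_y\propto\exp\Big[-\sum_th(\Tr\xi_t\Delta)\Big]d\pi .
\]
The posterior $\mu_y$ is $\nu_y$ conditioned on $\mathcal B_\eta$. If $e^{-V}$ is the density of $\nu_y$, then
\begin{equation}
s^{-2}\mathrm{Id}\le\nabla^2V\le F_y:=s^{-2}\mathrm{Id}+(1-\eta)^{-2}\sum_t|\xi_t')(\xi_t'| .
\label{hessian}
\end{equation}
Here $\xi_t'$ is the projection of $\xi_t$ onto $\mathcal V$, and $|\xi')(\xi'|$ is the map $\Delta\mapsto\xi'\Tr(\xi'\Delta)$.

We next show that the conditioning usually costs at most a factor of two. Let $\Phi$ be the normal distribution function. By the lower bound in Eq.~(\ref{hessian}) and the Bakry--Ledoux inequality \cite{BL}, the Euclidean $s$-neighborhood of a set of $\nu_y$-measure $\Phi(x)$ has measure at least $\Phi(x+1)$. The $s$-neighborhood of $\mathcal B_{\eta/2}$ lies in $\mathcal B_\eta$. Suppose that $\nu_y(\mathcal B_{\eta/2})=\Phi(x)\le1/2$. Since $\Phi$ is log-concave and $x\le0$,
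\[
\mu_y(\mathcal B_{\eta/2})\le\frac{\Phi(x)}{\Phi(x+1)}\le\frac{\Phi(0)}{\Phi(1)}<\frac23 .
\]
The average of $\mu_y(\mathcal B_{\eta/2})$ over $y$ is the prior mass of this set, which is at least $1-e^{-D}$. By Markov's inequality, except with probability $3e^{-D}$ we have $\mu_y(\mathcal B_{\eta/2})\ge2/3$. In that case $\nu_y(\mathcal B_\eta)>1/2$, and so $\mu_y\le2\nu_y$.

Let $K=\{\Delta\in\mathcal V:\|\Delta\|_1\le Dr\}$ with $r>0$. The event $\|\hat\rho-\rho\|_1\le r$ is the event $\Delta\in\hat\Delta+K$. Lemma 2 now gives
\begin{equation}
\Pr[\|\hat\rho-\rho\|_1\le r]\le3e^{-D}+2\sup_y\gamma_{\bar F_y}(K),
\label{comparison}
\end{equation}
where the bar is the average over conjugations by local unitaries $U_1\otimes U_2$.

\emph{The averaged noise.} Write $\mathcal V=\mathcal V_0\oplus\mathcal V_1$. The space $\mathcal V_0$ consists of the matrices $\one\otimes H$ with $H$ traceless, and $\mathcal V_1$ is spanned by products of two traceless matrices. Their dimensions are $D_0=d_2^2-1$ and $D_1=(d_1^2-1)(d_2^2-1)$. They carry inequivalent representations of the local unitaries, which stay irreducible after complexification. By Schur's lemma, $\bar F_y$ acts on $\mathcal V_j$ as a scalar $f_j\ge s^{-2}$.

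Let $\Gamma$ have law $\gamma_{\bar F_y}$. Then $v(\Gamma)\le s$. Since $\Ex\Gamma^2$ commutes with all local unitaries,
\begin{equation}
\Ex\Gamma^2=\sigma^2\one,\qquad \sigma^2=\frac1D\Big(\frac{D_0}{f_0}+\frac{D_1}{f_1}\Big).
\label{sigma}
\end{equation}
For any protocol $\|\xi_t'\|_2\le1$. Hence $D_0f_0+D_1f_1=\Tr F_y\le(1+C\theta)N$. The Cauchy--Schwarz inequality gives
\[
\sigma^2\ge\frac{(D_0+D_1)^2}{(1+C\theta)ND}\ge(1-C\theta)\zeta^2 .
\]
For a product state $\xi_t$, the squared norms of its projections onto $\mathcal V_0$ and $\mathcal V_1$ are at most $(1-1/d_2)/d_1$ and $(1-1/d_1)(1-1/d_2)$. Dividing by $D_0$ and $D_1$, we find that an ancilla-free protocol obeys
\begin{equation}
f_0\le\frac{(1+C\theta)N}{d_1d_2^2},\qquad f_1\le\frac{(1+C\theta)N}{d_1(d_1+1)d_2^2}.
\label{blocks}
\end{equation}
Since $1+(d_1^2-1)(d_1+1)=\kappa d_1^3$, Eq.~(\ref{sigma}) then gives $\sigma^2\ge(1-C\theta)\kappa\zeta^2$. In both cases, $\sigma^2\ge(1-C\theta)\kappa_0\zeta^2$ for every transcript.

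Because $\theta^5\ge1/D$, we have $s^2/\sigma^2\le C/(\theta D)\le C\theta^4$. The first bound in Eq.~(\ref{sharp}) gives
\[
\Ex D^{-1}\|\Gamma\|_1\ge c_*\sigma-\sqrt{s\sigma}\ge(1-C\theta)c_*\sqrt{\kappa_0}\,\zeta .
\]
The function $D^{-1}\|\Gamma\|_1$ is $D^{-1/2}$-Lipschitz. By (G2), it falls $\theta\zeta$ or more below its mean with probability at most $\exp(-\theta^3D^2/2)\le e^{-D/2}$. Inserting this in Eq.~(\ref{comparison}) proves Eq.~(\ref{converse}). $\square$

\medskip
For part (i) of the Theorem, add idle rounds so that $N=\lfloor(1-\delta)\kappa_0N_*\rfloor$. Then $\theta\to0$ and $c_*\sqrt{\kappa_0}\,\zeta/\varepsilon\to(1-\delta)^{-1/2}>1$. The claim follows because $\|\hat\rho-\rho\|_1\le\|\hat{\mathcal E}-\mathcal E\|_\diamond$. This inequality also transfers parts (ii) and (iii) to the error $\|\hat\rho-\rho\|_1$.

\section{QPT assisted by an ancilla}
\label{ancilla}

With a maximally entangled input, each use of the channel gives one copy of $\rho$. Replacing a linear estimate by the nearest channel may double its error, which would spoil the constant. We avoid this by measuring again on the subspace where $\rho$ is small. Refinement on such subspaces is familiar from adaptive state tomography \cite{CHLLS}.

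Let $\Pi$ be a projector of rank $k$. The \emph{uniform measurement on $\Pi$} first measures $\{\Pi,\one-\Pi\}$. On the first outcome, it performs the covariant rank-one measurement on the range of $\Pi$, obtains a vector $\phi$, and records $X=(k+1)|\phi\rangle\langle\phi|-\Pi$. On the second outcome it records $X=0$. Then $\Ex X=\Pi\rho\Pi$.

We bound the error of the mean of the records by the method of Ref.~\cite{GKKT}. Let $w=\Tr\Pi\rho$. The outcome $\phi$ has density $k\langle\phi|\rho|\phi\rangle$ with respect to the Haar measure, and the Haar mean square of this density is at most $2w^2$. For a unit vector $\psi$, the $j$th Haar moment of $k|\langle\psi|\phi\rangle|^2$ is at most $j!$. The Cauchy--Schwarz inequality thus gives $\Ex|\langle\psi|X|\psi\rangle|^j\le wC^jj!$ for $j\ge2$. By Bernstein's inequality and a $1/4$-net, the mean $\bar X$ of $n$ records satisfies
\begin{equation}
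\|\bar X-\Pi\rho\Pi\|\le C\big(\sqrt{wD/n}+D/n\big)
\label{bernstein}
\end{equation}
with probability at least $1-2e^{-D}$.

Put $u=\sqrt{D/N}=\zeta/D$, $\lambda=u\zeta^{-1/3}$ and $N'=\lceil\zeta^{1/6}N\rceil$. The protocol has four steps.
\begin{enumerate}
\item Perform $N'$ uniform measurements on $\one$, with mean $\rho_1$. Let $\Pi$ be the spectral projector of $\rho_1$ for the eigenvalues at most $\lambda$.
\item Perform $N'$ uniform measurements on $\Pi$, with mean $\rho_2$.
\item Perform $N$ uniform measurements on $\one$, with mean $\rho_3$.
\item With $\mathcal L(Y)=Y-\Pi Y\Pi$ and a sufficiently large absolute constant $C_2$, form
\[
\rho'=\mathcal L(\rho_3)+\rho_2+C_2u\zeta^{1/6}\one,\qquad T=d_1\Tr_2\rho' .
\]
If $\rho'\ge0$ and $T>0$, output the channel with Choi state $\hat\rho=(T^{-1/2}\otimes\one)\rho'(T^{-1/2}\otimes\one)$. Otherwise output a fixed channel.
\end{enumerate}

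\noindent\textbf{Proposition 3.} \emph{Let $\zeta$ be below a suitable absolute constant. For every channel and every $x>0$, this protocol satisfies}
\begin{equation}
\Pr\big[\|\hat{\mathcal E}-\mathcal E\|_\diamond>(c_*+x+C\zeta^{1/6})\zeta\big]\le6e^{-D}+\frac Cx\Big(d_2^{-1/4}+\zeta\sqrt{\frac{\log N}{d_2}}\Big).
\label{assisted}
\end{equation}

\emph{Proof.} Except with probability $6e^{-D}$, Eq.~(\ref{bernstein}) holds in all three stages. The first and third give $\|\rho_1-\rho\|\le Cu\zeta^{-1/12}$ and $\|\rho_3-\rho\|\le Cu$. Hence $\Tr\Pi\rho\le2D\lambda=2\zeta^{2/3}$, and the second gives $\|\rho_2-\Pi\rho\Pi\|\le Cu\zeta^{1/4}$.

Consider $\mathcal L(\rho_3)+\rho_2$ in blocks defined by $\Pi$, which commutes with $\rho_1$. The block on $\one-\Pi$ is at least $\lambda/2$. The off-diagonal block has norm at most $Cu\zeta^{-1/12}$. The block on $\Pi$ is at least $-Cu\zeta^{1/4}$. The Schur complement is therefore at least $-Cu\zeta^{1/6}$, and $\rho'\ge0$ for large $C_2$. With $S=(\rho_3-\rho)/u$ we have
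\[
\rho'-\rho=u\mathcal L(S)+E,\qquad\|E\|\le Cu\zeta^{1/6}.
\]
In particular, $T-\one=D\,\tr_2(\rho'-\rho)$ has norm at most $C\zeta\le1/2$.

The map with Choi matrix $\rho'$ is $\hat{\mathcal E}$ preceded by $Y\mapsto AYA$, where $A$ is the transpose of $T^{1/2}$. Its diamond distance from $\hat{\mathcal E}$ is at most $\|A-\one\|(\|A\|+1)\le3\|T-\one\|$. Define the convex function $\varphi(Y)=(\|Y\|_\star+3\|\tr_2Y\|-c_*)_+$. We have shown that, on the event considered,
\begin{equation}
\|\hat{\mathcal E}-\mathcal E\|_\diamond\le\zeta\big[c_*+\varphi(\mathcal L(S))+C\zeta^{1/6}\big].
\label{pathwise}
\end{equation}

It remains to bound $\Ex\varphi(\mathcal L(S))$. We fix $\Pi$, which is independent of $S$. The map $\mathcal L$ is an orthogonal projection in $\|\cdot\|_2$. By Eq.~(\ref{norms}), $\varphi$ is $4d_2^{-1/2}$-Lipschitz. Apply (G3) with $k=D^2$ and $\beta=2D$. It replaces $S$ by a Gaussian of the same covariance, at a cost of at most $C\zeta\sqrt{\log N/d_2}$.

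Let $H$ be Hermitian, with traceless part $H_0$. The third Haar moment shows that a record $X$ of step 3 satisfies
\[
\mathrm{Var}(\Tr HX)\le\frac{D+1}{D+2}\big(\Tr H_0^2+2\Tr\rho H_0^2\big)\le\|H\|_2^2+2\Tr\rho H_0^2 .
\]
The last quadratic form has trace at most $2D$. The covariance of $S$ is thus at most that of $G/\sqrt D+W$, where $W$ is an independent Gaussian with $\Ex\|W\|_2^2\le2$. The covariance of $\mathcal L(G)$ is at most that of $G$. Using (G1) twice,
\[
\Ex\varphi(\mathcal L(S))\le\Ex\varphi(G/\sqrt D)+Cd_2^{-1/2}+C\zeta\sqrt{\log N/d_2}.
\]
The matrix $\tr_2G/\sqrt D$ is a $d_1\times d_1$ Gaussian with covariance $\mathrm{Id}/(d_2D)$, so its expected norm is at most $C/d_2$. Equation (\ref{sharp}), with $\sigma=1$ and $v=D^{-1/2}$, now gives $\Ex\varphi(G/\sqrt D)\le Cd_2^{-1/4}$. Markov's inequality and Eq.~(\ref{pathwise}) prove Eq.~(\ref{assisted}). $\square$

\medskip
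Take $N=\lceil(1+\delta/2)N_*\rceil$ and a small fixed $x$. The protocol makes $N+2N'=(1+o(1))N$ uses, and the right side of Eq.~(\ref{assisted}) tends to zero. This proves part (iii) and completes the proof of the Theorem.

\section{Example in systems of qubits}
\label{example}

For a process on $m$ qubits, $d_1=d_2=2^m$ and $\kappa\to1$ as $m$ grows. Both thresholds become
\begin{equation}
N\simeq\frac{64}{9\pi^2}\frac{2^{6m}}{\varepsilon^2}\approx0.72\,\frac{2^{6m}}{\varepsilon^2}.
\end{equation}
The MUB scheme reaches this value by repeating each of its settings about $0.72\times2^{3m}/\varepsilon^2$ times. Adaptive choices, entangled probes and nonlinear estimators can together save only a vanishing fraction of these uses.

The situation is different when a small input is mapped into many qubits, as in a noisy encoder. An ancilla then saves the factor $\kappa$. It equals $5/4$ for one input qubit, which is its largest value, and $19/16$ for two. Equation (\ref{blocks}) shows the origin of this factor. The best ancilla-free protocols collect $d_1+1$ times more information per parameter on $\mathcal V_0$, which describes the average output, than on $\mathcal V_1$. An entangled probe spreads the information evenly.

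\section{Summary}
\label{summary}

We have found the exact leading cost of process reconstruction without quantum memory, for large output dimension and small error. It is $(8/3\pi)^2d_1^3d_2^3/\varepsilon^2$ with ancillas and $(8/3\pi)^2d_1(d_1^2+d_1-1)d_2^3/\varepsilon^2$ without them. Across each threshold, the best worst-case probability of success passes from exponentially small to nearly one. This sharpens the $\Theta(D^3/\varepsilon^2)$ law of Ref.~\cite{BGM}. It also answers, in this regime, the comparison question of Ref.~\cite{FKS}, since no ancilla-free protocol improves on linear inversion with MUBs at leading order.

The thresholds are asymptotic, and we have not optimized the error terms. The MUB estimate preserves the trace but need not be completely positive. Replacing it by a nearest channel in diamond norm at most doubles the error. If a completely positive output is demanded, the ancilla-assisted threshold is still $N_*$, but we only know that the ancilla-free cost lies between $\kappa N_*$ and $4\kappa N_*$ to leading order. Its exact value remains open, as do the constants for fixed $\varepsilon$, for fixed output dimension, and for channels of low Kraus rank.

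\end{document}
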